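\documentstyle[sprocl]{article}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\ep{\epsilon}
\def\la{\lambda}

\begin{document}

\title{DILUTION OF DENSE STRING NETWORKS\\ WITHOUT THE ONE SCALE MODEL}
\author{Claude}
\date{Autonomous unpublished manuscript}
\address{}

\maketitle\abstracts{
The rapid dilution of dense string networks found by Aulakh, Nagasawa
and Soni rests on the averaged equations of the one scale model. We
replace these by bounds proved from the damped Nambu-Goto equations,
allowing relativistic initial velocities. The bounds involve one
diffusion length $R$, equal to $[2l_f(t-t_c)]^{1/2}$ soon after the
transition. For any pattern of intercommutations, a mean curvature of
at least $\kappa/L$ gives $L^2\geq L_i^2+\kappa^2R^2/2$ asymptotically,
and a separation condition gives an upper bound of the same order. For
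Brownian strings that do not intercommute we need no assumption beyond
the initial state: the length density is of order $1/R^2$ in loops but
$1/(L_iR)$ in infinite strings. Thus friction alone does not erase the
initial density. It leaves $\sim(M_P/\eta)^{1/2}$ times more infinite
string than the one scale model predicts.}

\section{Introduction}

A symmetry broken at a scale $\eta$ leaves strings behind whenever the
vacuum manifold is not simply connected\cite{topdef}. In a second order
transition they appear at the time $t_c\sim M_P/\eta^2$ with a spacing
$L_i\sim1/\eta$. Any mechanism that uses light strings to produce
baryons or other relics depends on how much of this dense network
survives. The plasma damps string motion on a time scale
$l_f=\eta^2/\beta T^3$, where $\beta$ is a numerical factor, and this
friction dominates until $t_*\sim(M_P/\eta)^2t_c$.

We work in the radiation era with comoving lengths, conformal time
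$\tau$ (derivatives are dots) and scale factor $a=\tau/\tau_c$. Let
$l_c=l_f(t_c)$. The damping length $\la$ and the diffusion length $R$
are defined by
\be
{1\over\la}={2\over\tau}+{1\over l_ca^2}\ ,\qquad
R^2=2\int_{\tau_c}^{\tau}\la\,d\tau\ .
\label{R}
\ee
Our proofs use only that $0\leq\dot\la\leq1$ and that $\la/\tau^2$ does
not increase.

In the one scale model of Martins and Shellard (MS)\cite{ms} the length
density $1/L^2$ and the rms velocity $v$ obey
\be
2\dot L={Lv^2\over\la}+cv\ ,\qquad
\dot v=(1-v^2)\left({k\over L}-{v\over\la}\right),
\label{ms}
\ee
with phenomenological curvature and chopping parameters $k,c$. At the
terminal velocity $v=k\la/L$ this gives
\be
L^2=L_i^2+{1\over2}\,k(k+c)R^2\ ,
\label{law}
\ee
which contains the three known regimes:

i) the {\it stretching regime}, where $R\ll L_i$;

ii) the {\it dense regime} of Aulakh, Nagasawa and Soni
(ANS)\cite{ans}, where $l_c\ll\hat t=t-t_c\ll t_c$ and
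$R^2=2l_c\hat t\gg L_i^2$. Here the network forgets its initial state,
and its density drops by a factor $\sim\eta/M_P$ within an expansion
time;

iii) the {\it Kibble regime}, where $t_c\ll t\ll t_*$ and
$aL\propto t^{5/4}$.

The MS model has since been refined and compared with simulations and
with condensed matter data\cite{tests}. It remains the basis of recent
work on the friction era\cite{recent}. But it identifies the curvature
radius with $L$, factorizes averages and adds the chopping term by hand.
Models with more scales\cite{multi} also need a closure, while studies
of the unaveraged equations have treated perturbed straight strings and
circles\cite{gs}. It is therefore unclear how much of eqn.(\ref{law})
follows from string dynamics. In particular it predicts loss of memory
even for $c=0$, which we shall find to be wrong.

Our starting point is the equation of motion of a damped
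string\cite{vil91} $x(\sigma,\tau)\in{\bf R}^3$. With a prime for
$\partial_\sigma$ and $n=x'/\ep$,
\be
\left(\partial_\tau+{1\over\la}\right)(\ep\dot x)=n'\ ,\quad
\dot\ep=-{\ep\dot x^2\over\la}\ ,\quad
\dot x\cdot n=0\ ,\quad \dot x^2+n^2=1\ .
\label{ng}
\ee
Strings are oriented and closed, in space or in a periodic box of volume
$V$. An intercommutation exchanges partners at a crossing point and
leaves positions, velocities and energies unchanged. We allow finitely
many in a finite time, and take solutions to be smooth in
$(\sigma,\tau)$ apart from the resulting kinks. Cusps are allowed.

Integrals written without a differential are over $\sigma$ on all
strings, loops included. We put $E=\int\ep=V/L^2$ and
$Ev^2=\int\ep\dot x^2$, so that $\dot E=-Ev^2/\la$. For fixed functions
$\phi(x)$ and $w(x)$, eqn.(\ref{ng}) gives
\bea
{d\over d\tau}\int\ep\phi&=&
\int\ep\left(\dot x\cdot\nabla\phi-\phi\dot x^2/\la\right),
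\label{en}\\
\left({d\over d\tau}+{1\over\la}\right)\int\ep\,w\cdot\dot x&=&
\int\ep\left(\dot x\cdot\nabla w\cdot\dot x-n\cdot\nabla w\cdot n\right).
\label{mom}
\eea
The unit vectors $p_\pm=\dot x\pm n$ satisfy
\be
(\partial_\tau\mp\ep^{-1}\partial_\sigma)\,p_\pm
=-(\dot x-\dot x^2p_\pm)/\la\ .
\label{char}
\ee
Kinks are jumps of $p_\pm$ that travel along these characteristics, so
they produce no boundary terms. Integrals of the form
$\int\ep f(x,p_\pm)$ are continuous across an intercommutation.
{\it Estimates built from them hold however the strings reconnect.}

We need two properties of the network at a given instant. We call it
{\it $\kappa$-curved} if there is a vector field $w$ with $|w|\leq L$,
$\|\nabla w\|\leq1$ and $\|\nabla\nabla w\|\leq1/L$ (operator norms)
such that
\be
Q\equiv{1\over2}\sum_\pm\int\ep\,p_\pm\cdot\nabla w\cdot p_\pm
\geq\kappa E\ .
\ee
For a smooth string at rest $-Q$ is the line integral of $w$ against the
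curvature vector. The condition thus says that the mean curvature, seen
on the scale $L$, is at least $\kappa/L$. Necessarily $\kappa\leq1$.

A {\it collar} of size $b$ is a cylinder $r_\perp\leq10b$,
$|\zeta|\leq b/2$, and its {\it rim} is the part with $r_\perp\geq9b$.
The network {\it threads} the collar if it stays at least $7b$ from the
rim and the net number of strands passing through is not zero. It is
{\it $\gamma$-separated} ($0<\gamma\leq1$) if it threads at least
$V/L^3$ disjoint collars of size $\gamma L$.

\medskip
{\bf Theorem 1.} {\it Allow any initial velocities and any
intercommutations.

(a) Let ${\cal T}\subset[\tau_c,\tau]$ be a closed set of times at which
the network is $\kappa$-curved and $L$ does not exceed the conformal
time. For $0<\theta<1/2$ and $\Lambda=2\la(\tau)/(\theta^2\kappa)$,
\be
L^2-L_i^2+5\Lambda L+2\Lambda^2\ln{L\over L_i}\geq
(1-2\theta)^6\kappa^2\int_{\cal T}\la\,d\tau\ .
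\label{t1}
\ee

(b) If the network is $\gamma$-separated at all times, then
$L\leq C_\gamma\max(L_i,R,\la)$, where $C_\gamma$ depends only on
$\gamma$.}
\medskip

Suppose that $\cal T$ is the whole interval, and let $R/\la\to\infty$
with $\ln(1+R/L_i)\ll(R/\la)^2$. If $L^2\leq L_i^2+\kappa^2R^2/2$, the
terms in $\Lambda$ are negligible compared with this bound. Since
$\theta$ is arbitrary,
\be
L^2\geq(1-o(1))\left(L_i^2+{1\over2}\kappa^2R^2\right).
\label{asym}
\ee
This is eqn.(\ref{law}) as an inequality, with the coefficient that it
has for $k=\kappa$ and $c=0$. It covers all three regimes.

Our second result assumes nothing about later times. We use the usual
idealization of the network at formation\cite{vv}. Each string is a
chain of independent isotropic steps of length $\xi\sim L_i$, with
rounded corners. An infinite string is a chain of $N\to\infty$ steps
closed by a chord, and such strings have length density
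$\asymp\xi^{-2}$. Loops are chains of $j\geq6$ steps conditioned to
close, with number density $\asymp\xi^{-3}j^{-5/2}$. Here $\asymp$ means
that the ratio lies between two positive constants. The initial
velocities are arbitrary, subject to a fixed bound on the Lorentz
factor.

\medskip
{\bf Theorem 2.} {\it Suppose that these strings do not intercommute.
There is a constant $C$ such that, whenever $R\geq C\xi$ and
$R\geq C\la\ln^{3/2}(R/\xi)$, the densities $E/V$ of the two populations
satisfy
\be
\rho_{loop}\asymp{1\over R^2}\ ,\qquad
\rho_\infty\asymp{1\over\xi R}\ .
\label{t2}
\ee
The lower bounds still hold if each initial string intercommutes in any
way with itself and its own fragments, the fragments being counted with
their parent.}
\medskip

For $\xi\sim l_c$ this range begins a fixed number of damping times
after formation. It ends at $t_*$, up to a power of $\ln(M_P/\eta)$.

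Several ingredients have precedents. That a non-intercommuting random
walk loses length only inversely with its smoothing scale is an old
heuristic\cite{vil84,topdef}. Growth laws have been deduced from energy
dissipation under a scaling hypothesis\cite{br}, and bounded rigorously
for conserved order parameters\cite{ko}. Lemma 1 below is a relativistic
counterpart of Brakke's barrier and clearing out estimates\cite{brakke}.
The closest relative of Lemma 2 is Lauer's theorem\cite{lauer} that a
coarse grained crossing number controls the length of a plane curve
under curve shortening flow. We need a different method, since our
curves lie in space, have inertia, and require the sharp power of $R$.
It uses the first order form of the telegraph equation due to Goldstein
and Kac\cite{kac}.

\medskip
{\it Proof of Theorem 1(a).} Take $\tau_1\in{\cal T}$ and hold its field
$w$ fixed during a window $[\tau_1,\tau_2]$ of length
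$\Delta=\theta\kappa L_1\leq\theta\tau_1$. Subscripts $1,2$ refer to the
ends of the window. Within it $\la_1\leq\la\leq(1+\theta)^2\la_1$. Define
the integrals over the window
$$
Y=\int v\,d\tau\ ,\qquad D=\int\la\,d\tau\ ,\qquad
\delta=\int{v^2\over\la}\,d\tau=2\ln{L_2\over L_1}\ .
$$
The Schwarz inequality gives $Y^2\leq\delta D$.

Let $M$ be the symmetric part of $\nabla w$. By eqn.(\ref{char}),
$$
\dot Q={1\over2}\sum_\pm\int\ep\left[
p_\pm\cdot(p_\mp\cdot\nabla M)\cdot p_\pm
-{1\over\la}\,p_\pm\cdot M\cdot(2\dot x-\dot x^2p_\pm)\right].
$$
Since $\dot x\cdot p_\pm=\dot x^2$, we have
$|2\dot x-\dot x^2p_\pm|\leq2|\dot x|$. Hence
$|\dot Q|\leq E_1(1/L_1+2v/\la)$, and throughout the window
\be
Q\geq E_1\left[(1-\theta)\kappa-2Y/\la_1\right].
\label{Qlow}
\ee
On the other hand $J=\int\ep\,w\cdot\dot x$ obeys $|J|\leq L_1E_1v$, and
eqn.(\ref{mom}) gives
\be
Q\leq2Ev^2-\dot J-J/\la\ .
\label{Qup}
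\ee
Multiply both bounds by a weight that rises linearly from 0 to 1 in the
first time $\theta\Delta$, stays at 1, and falls linearly to 0 in the
last time $\theta\Delta$. Integrating $\dot J$ by parts and using
$v^2\leq v$,
$$
(1-\theta)^2\kappa\Delta-{2Y\Delta\over\la_1}\leq
2Y+\left({1\over\theta\Delta}+{1\over\la_1}\right)L_1Y\ .
$$
Therefore $(1-\theta)^2\kappa\la_1\Delta\leq(1+2\theta)(L_1+\Lambda)Y$.
With $D\leq(1+\theta)^2\la_1\Delta$ and $Y^2\leq\delta D$ we obtain
\be
(L_1+\Lambda)^2\delta\geq(1-2\theta)^6\kappa^2D\ .
\label{win}
\ee

The function $\Phi=L^2+4\Lambda L+2\Lambda^2\ln L$ has
$d\Phi/dL=2(L+\Lambda)^2/L$. It never decreases in time, and in the
window it gains at least the left side of eqn.(\ref{win}). Cover
$\cal T$ by successive windows, each starting at the first available
time of $\cal T$. Finitely many suffice, as $\Delta\geq\theta\kappa L_i$.
If the last is cut short at $\tau$, it has $D\leq\Lambda L$. Summing
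gives eqn.(\ref{t1}).

\medskip
Next we show that string cannot disappear faster than diffusion allows.

\medskip
{\bf Lemma 1.} {\it Suppose that the network threads $\cal N$ disjoint
collars of size $b$ at $\tau_1$, and that $R_2^2-R_1^2\leq b^2$. Then
for any intercommutations}
\be
E_2\geq{\cal N}b-7E_1\,(b/\la_2)\,e^{-b/\la_2}\ .
\label{l1}
\ee

{\it Proof.} Let $d(x)$ be the distance to the network at $\tau_1$. Let
$\psi$ be its convolution with a Gaussian of variance $b^2$ in each
coordinate. Then $|\psi-d|\leq2b$, $|\nabla\psi|\leq1$ and
$\|\nabla\nabla\psi\|\leq1/b$. Put $q=1/(2\la_2)$, $\phi=e^{q\psi}$ and
$$
{\cal H}=\int\ep\,(\phi+\la\dot x\cdot\nabla\phi)\ ,\qquad
{1\over2}\int\ep\phi\leq{\cal H}\leq{3\over2}\int\ep\phi\ .
$$
Combine eqn.(\ref{en}) with eqn.(\ref{mom}) for $w=\nabla\phi$. The
undamped transport term $\dot x\cdot\nabla\phi$ cancels. Since
$\nabla\nabla\phi=\phi\,(q^2\nabla\psi\nabla\psi+q\nabla\nabla\psi)$,
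$$
\dot{\cal H}\leq\int\ep\phi\left[-{\dot x^2\over\la}+\la q^2\dot x^2
+q\dot\la+{q\la\over b}\right]
\leq2q\left(\dot\la+{\la\over b}\right){\cal H}\ .
$$
So $\cal H$ grows by at most a factor $e^{1+qb}$. Initially $\psi\leq2b$
on the strings, whence $\int\ep\phi\leq9E_1e^{3qb}$ up to $\tau_2$.
On the rims $\psi\geq5b$. The energy there is thus never more than
$9E_1e^{-b/\la_2}$.

In each collar take the form $\omega=\pm\chi(r_\perp)\,d\zeta$, where
$\chi=1$ for $r_\perp\leq9b$ and falls linearly to zero across the rim.
Set $\omega=0$ elsewhere, and choose the signs so that
$F=\oint\omega\geq{\cal N}b$ at $\tau_1$. Always $F\leq E$, and $F$ is
unchanged by intercommutation. The form $d\omega$ is supported on the
rims, because the cutoff in $\zeta$ does not contribute to it. Now
$\dot F=\int d\omega(\dot x,x')$, and the integrand is at most
$\ep|\dot x||n|/b\leq\ep/(2b)$ in modulus. Finally
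$\la\geq\la_2(\tau/\tau_2)^2$ gives $\tau_2-\tau_1\leq3b^2/(2\la_2)$.
Multiplying these bounds, $F$ drops by at most
$(27/4)E_1(b/\la_2)e^{-b/\la_2}$.

\medskip
{\it Proof of Theorem 1(b).} Choose $y_0\geq1$ such that
$7ye^{-y}\leq\gamma/2$ for all $y\geq y_0$, and set
$C_\gamma=2y_0\gamma^{-3/2}$. Suppose the bound fails at $\tau_2$. By
continuity there is an earlier time with $L_1=\gamma^{1/2}L_2/2$, that
is, $E_2=\gamma E_1/4$. Its collars have
$b=\gamma L_1\geq\max(R_2,y_0\la_2)$ and ${\cal N}b\geq\gamma E_1$.
Lemma 1 then gives $E_2\geq\gamma E_1/2$, a contradiction.

\medskip
We now show that, without intercommutation, friction removes essentially
all the length stored on scales below $R$. Let $S(r)$ be the infimum of
the total length of closed curves $z_i(\sigma)$ with
$|z_i(\sigma)-x(\sigma,\tau_c)|\leq r$. It is the initial length
measured with resolution $r$.

\medskip
{\bf Lemma 2.} {\it Suppose that $S(r)\leq Br^{-\alpha}$ for
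$0<r\leq R$, where $0<\alpha\leq2$. Without intercommutation, and for
any initial velocities,}
\be
E\leq4B\,(12/R)^\alpha+32E_i\exp\left[-{1\over4}(R/\la)^{2/3}\right].
\label{l2}
\ee

{\it Proof.} Regard $\ep(\sigma,\tau)$ as given. Then $x$ is one solution
of the {\it linear} equation
\be
(\partial_\tau+1/\la)(\ep\dot f)=(f'/\ep)'\ .
\label{lin}
\ee
We shall compare it with the solution that starts from a coarse grained
curve. Write $\|f\|^2=\int\ep f^2$.

i) {\it Length does not grow.} The vectors $u_\pm=f'\pm\ep\dot f$ obey
$$
\dot u_\pm=\pm(u_\pm/\ep)'-(u_\pm-u_\mp)/(2\la)\ .
$$
Their moduli obey the same relation with $\leq$. Hence
${1\over2}\int(|u_+|+|u_-|)$ does not increase.

ii) {\it Maximum principle.} Let $f=U(\tau,s)g$ denote the solution with
$f=g$ and $\dot f=0$ at time $s$. Define $\pi$ by
$\dot\pi+\pi/\la=f'/\ep$ and $\pi(s)=0$. Then $\pi'=\ep\dot f$ by
eqn.(\ref{lin}), and $A_\pm=f\pm\pi$ satisfy
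$$
(\partial_\tau\mp\ep^{-1}\partial_\sigma)A_\pm=-(A_\pm-A_\mp)/(2\la)\ .
$$
Their squares obey the same relation with $\leq$. Each relaxes towards
the other along its characteristic, so $\max_{\pm,\sigma}A_\pm^2$ does
not increase. Nor does $\int\ep(A_+^2+A_-^2)$, since $\dot\ep\leq0$. As
$f=(A_++A_-)/2$, neither $\max|f|$ nor $\|f\|$ ever exceeds its value at
time $s$.

iii) {\it Initial velocities.} Let $G(s)=\int_{\tau_c}^sd\tau/\la$.
Substitution in eqn.(\ref{lin}) shows that the solution with initial
data $y=0$, $\dot y=\dot x_i$ is
$$
y(\tau)=\int_{\tau_c}^\tau U(\tau,s)g_s\,ds\ ,\qquad
g_s=e^{-G(s)}\,{\ep_i\over\ep(s)}\,\dot x_i\ .
$$
Since $\ep\geq\ep_ie^{-G}$, we have $|g_s|\leq1$ and
$\int\ep(s)g_s^2\leq E_ie^{-G(s)}$. By ii),
$\|U(\tau,s)g_s\|^2\leq\min(E(\tau),E_ie^{-G(s)})$. Using
$G(s)\geq(s-\tau_c)/\la(\tau)$ and integrating the square root,
$$
\|y\|\leq E^{1/2}\la\,[\,2+\ln(E_i/E)\,]\ .
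$$

iv) {\it Virial inequality.} Take $z_i$ of length $S$ within $r$ of
$x_i$, and let $z=U(\tau,\tau_c)z_i$. Then
$x-z=U(\tau,\tau_c)(x_i-z_i)+y$. So $J=\int\ep\,(x-z)\cdot\dot x$ obeys
\be
|J|\leq\bar r\,Ev\ ,\qquad\bar r=r+\la\,[\,2+\ln(E_i/E)\,]\ .
\label{Jb}
\ee
From eqn.(\ref{ng}), with $u_\pm=z'\pm\ep\dot z$,
$$
\dot J+J/\la=\int\ep\,(2\dot x^2-1)
+{1\over2}\int(u_-\cdot p_+-u_+\cdot p_-)\ .
$$
By i) the last term is at most $S$. Therefore
\be
E-S\leq2Ev^2-\dot J-J/\la\ .
\label{vir}
\ee

v) {\it Halving the energy.} Let $\bar\la$ be the final value of $\la$.
Put $E_j=2^{-j}E_i$, and let the final energy lie in $(E_{m+1},E_m]$.
Define $r_j$ by $Br_j^{-\alpha}=E_j/4$. If $r_m\geq R/12$ then
$E\leq4B(12/R)^\alpha$ and we are done.

Otherwise, for $0\leq j\leq m$, consider the time interval in which
$E_{j+1}<E\leq E_j$, and let $D_j$ be the integral of $\la$ over it. Take
$r=r_j$. On this interval $\bar r\leq\bar r_j=r_j+(j+3)\bar\la$, and
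$E-S\geq E_j/4$ up to an arbitrarily small error. Multiply
eqn.(\ref{vir}) by $\la$ and integrate:
$$
{1\over4}E_jD_j\leq2\int\la Ev^2d\tau-\Big[\la J\Big]
+\int(\dot\la-1)J\,d\tau\ .
$$
Using $Ev^2=-\la\dot E$, eqn.(\ref{Jb}) and the Schwarz inequality,
$$
{1\over4}D_j\leq\bar\la^2+2\bar\la\bar r_j+\bar r_j(D_j/2)^{1/2}\ .
$$
The last term is at most $\bar r_j^2+D_j/8$. Hence
$$
D_j\leq8(\bar\la+\bar r_j)^2\leq16r_j^2+16(j+4)^2\bar\la^2\ .
$$
As $\alpha\leq2$ we have $\sum r_j^2\leq2r_m^2$, and so
$$
R^2=2\sum_{j=0}^mD_j\leq64r_m^2+11(m+5)^3\bar\la^2\ .
$$
With $r_m<R/12$ this forces $(m+5)^3\geq R^2/(20\bar\la^2)$. Then
$E\leq2^{-m}E_i$ is bounded by the second term of eqn.(\ref{l2}).

\medskip
{\it Proof of Theorem 2.} We write $C'$ for various constants. If $C$ is
large, the exponential terms in eqns.(\ref{l1}) (with $b=R$) and
(\ref{l2}) are below $E_i(\xi/R)^3$ in the stated range. They are then
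negligible for both populations.

For the upper bounds we estimate $S(r)$. Let $r\geq4\xi$. Along a chain,
mark each vertex at which it first gets further than $r/4$ from the
previous mark (at first, from its starting point). The polygon through
the marks and end points lies within $r$ of the chain, and its sides are
at most $r/2$. Let $K$ be the number of marks in $j$ free steps, and put
$\nu=j\xi^2/r^2$. Doob's inequality for the fourth moment gives
${\rm Prob}(K\geq1)\leq C'\nu^2$. The chain starts afresh at each mark,
so $\langle K\rangle\leq C'\nu^2$ for small $\nu$. Cutting a longer
chain into such pieces, we get
\be
\langle K\rangle\leq C'\min(\nu,\nu^2)\ .
\label{K}
\ee

For an infinite string the closing chord has length $o(N)$. The law of
large numbers and eqn.(\ref{K}) give $S(r)\leq C'N\xi^2/r$, that is,
$S(r)/V\leq C'/(\xi r)$.

For a loop, mark its two halves starting from a common vertex. By the
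local central limit theorem, the law of each half has bounded density
with respect to that of a free chain. So eqn.(\ref{K}) still applies.
A loop with no marks can be replaced by a point, and thus
$S(r)\leq2rK$ in all cases. It follows that
$$
{S(r)\over V}\leq{C'r\over\xi^3}\sum_jj^{-5/2}\min(\nu,\nu^2)
\leq{C'\over r^2}\ .
$$
For $r<4\xi$ both estimates follow by taking $z_i=x_i$. Since $S$ is
monotonic, the law of large numbers is needed only at finitely many
dyadic values of $r$. Lemma 2 with $\alpha=1$ and $\alpha=2$ now gives
the upper bounds.

For the lower bounds let $m$ be the integer part of $(R/\xi)^2$. Centre
a collar of size $R$, with a fixed axis, on every $m$th vertex of an
infinite chain. Call such a vertex {\it good} if two conditions hold.
First, the $m$ steps before it and the $m$ steps after it follow the
axis from $\zeta=-100R$ to $\zeta=100R$ to within $R/2$. Second, all
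vertices $m$ or more steps away lie further than $30R$ from it.

By Donsker's theorem the first condition has probability bounded below
for large $R/\xi$. Given the first, the second has probability at least
$(1-30/99)^2$, because $1/|x|$ is superharmonic for isotropic steps.
Good collars are threaded and mutually disjoint. By the ergodic theorem
their number is $\asymp N/m$, and the chord spoils only $o(N)$ of them.
Lemma 1 gives $E\geq N\xi^2/(C'R)$, as required.

Loops with $m\leq j\leq2m$ have number density $\asymp R^{-3}$. In units
of $R$ they converge to Brownian bridges, by Donsker's theorem and the
local limit theorem. So a fraction of them, bounded below, follow a
square of side $100R$ to within $R/2$. Each of these threads a collar at
the middle of a side, and by Lemma 1 it keeps an energy of at least
$R/2$. Thus $\rho_{loop}\geq1/(C'R^2)$. We applied Lemma 1 to each
initial string separately, so its self-intercommutations do not matter.
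This completes the proof.

\medskip
The velocities follow from the identity
$\int v^2d\tau/\la=\ln(E_i/E)$. In Theorem 2 it gives
\be
\int_{\tau_c}^\tau{v^2\over\la}\,d\tau=\alpha\ln{R\over\xi}+O(1)\ ,
\ee
with $\alpha=2$ for loops and $\alpha=1$ for infinite strings. In the
dense regime this means $v^2=\alpha l_c/(2\hat t)$ on a logarithmic
average. The loops therefore follow both ANS laws,
$L\propto\hat t^{1/2}$ and $v\propto\hat t^{-1/2}$. Their velocity even
has the ANS coefficient for $c=0$.

The infinite strings behave differently. {\it Without intercommutation
their density remembers $L_i$.} When $\hat t\sim t_c$ it exceeds the one
scale value by $R/\xi\sim(M_P/\eta)^{1/2}$, which is about $10^8$ for
electroweak strings. Afterwards their physical spacing grows as
$t^{7/8}$ rather than $t^{5/4}$. By Theorem 1 they cannot stay
$\kappa$-curved for any fixed $\kappa$. So the curvature hypothesis
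cannot simply be dropped, and setting $c=0$ in eqn.(\ref{ms}) does not
describe strings that pass through each other.

We have not proved that a network which intercommutes at every crossing
stays curved and separated. For such a network the two sided law remains
conditional on these properties. Also, eqn.(\ref{ng}) neglects string
thickness, radiation and thermal noise. Our constants are not optimized,
so the bounds are informative only when $M_P/\eta$ is very large.

In summary, the damped Nambu-Goto equations turn a lower bound on
curvature into the dilution law of eqn.(\ref{asym}), with no averaging
ansatz and no model of chopping. For non-intercommuting Brownian strings
they determine the density up to constants with no further hypothesis.
{\it Friction suffices to dilute the loops by $\eta/M_P$ in an expansion
time, but it dilutes the infinite strings only by $(\eta/M_P)^{1/2}$.}
Self-intersections cannot make up the difference. The rest of the
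dilution requires reconnection between different strings, and bounds on
string mediated mechanisms that use the full factor depend on it.

\end{document}
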